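# On Stabilizing Parallel Server Networks Without Rates or Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a Markovian multiclass multi-pool network can be stabilized by a scheduler that sees only the current number of jobs in each class, knows no arrival or service rates, and keeps no record of the past. This is known to be possible on trees. On the 'X' network, the smallest one with a cycle, longest-queue-first and a broad class of switching-curve rules are known to fail.

We show that it is possible on every graph. We construct a deterministic stationary Markov policy, specified by the graph and the pool sizes alone, that is positive recurrent for all rates at which any stationary policy is. For the 'X' network the policy can be taken work-conserving. The stationary moments are bounded by polynomials in $1/\vartheta$, where $\vartheta$ is the capacity margin. Under complete resource pooling the mean number of jobs can be made $O(\vartheta^{-1-\epsilon})$, whereas order $\vartheta^{-1}$ is unavoidable even when the rates are known. The proof uses the gains along a tree to reduce the unknown rates to a choice among finitely many spanning forests. This choice is stored in the length of one queue.

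## 1. Introduction

Parallel server networks describe call centers, data centers and other systems in which several classes of jobs share pools of servers with overlapping skills. Their stability region is given by a linear program in the arrival and service rates, but a scheduler seldom knows these rates. This paper studies what can be achieved by looking only at the current number of jobs in each class.

When the service rates are known, MaxWeight policies attain the whole stability region (Tassiulas and Ephremides 1992; see also Mandelbaum and Stolyar 2004). Shadow routing (Stolyar and Tezcan 2010) also needs the service rates. Stolyar and Yudovina (2012) stress that a policy should depend on the current state alone. Their leaf activity priority rule uses no rates, but it must be told the tree of basic activities, which the rates determine.

A scheduler with memory can estimate the rates, as in Krishnasamy et al. (2018) and Yang et al. (2023). It can also adapt an auxiliary allocation vector, as Pedarsani et al. (2017) do for service rates of product form. For schedulers with neither rates nor memory, the closest result is that of Baharian and Tezcan (2011). They show that longest-queue-first (LQF) attains the stability region on trees, and that on the 'X' network it can be unstable at arbitrarily low load. Unlu and Zhong (2023) extend the instability on the 'X' network to a broad class of parameter agnostic switching-curve rules.

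These results leave a basic question open. If the graph has cycles, is there any single function of the queue lengths that stabilizes the network for all stabilizable rates? The evidence suggests that there is not, since the rates decide which edge of a cycle is wasteful. We prove that such a function exists for every graph. To our knowledge, this was not known for any graph with a cycle.

Our starting point is the idea behind the system-wide safety staffing parameter of Hmedi et al. (2020). On a tree, products of ratios of service rates, called *gains*, convert capacity from one class to another, and a single scalar margin can be shared among all classes. The gains turn LQF on a forest into a MaxWeight policy, for any increasing rescaling of the queue lengths. Moreover, some spanning forest retains the full margin of the network. The scheduler therefore only has to find one good forest in a finite list.

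Trying controllers in turn until one works is a classical device in adaptive control (Mårtensson 1985, Fu and Barmish 1986), but it requires memory. The new ingredient here is a partition of the state space in which the queue of class 1 serves as that memory. Its length names the forest on trial, and the longest of the other queues reports the outcome. Success and failure then move the queue of class 1 to different places.

*Organization of the paper.* Section 2 describes the model and states the main result. Section 3 contains the reduction to forests, and Section 4 the construction of the policy. Section 5 gives the converse bounds. Stability is proved in Section 6.

### 1.1. Notation

We write $e_i$ for the $i$th unit vector and $|x|$ for the $\ell^1$ norm. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on the graph, the pool sizes, a design parameter $\delta$, and a number $\Lambda$ such that all rates lie in $[1/\Lambda,\Lambda]$. The policy does not depend on $\Lambda$.

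## 2. Model Description and Main Results

There are $I\ge2$ classes and $J$ pools. Pool $j$ has $N_j\ge1$ servers, and $N:=\sum_jN_j$. Pool $j$ can serve class $i$ if $(i,j)\in\mathcal E$. The bipartite graph $\mathcal G$ with edge set $\mathcal E$ is arbitrary, except that it has no isolated vertices. Class $i$ arrives in a Poisson stream of rate $\lambda_i>0$, and its service times in pool $j$ are exponential with rate $\mu_{ij}>0$. Preemption is allowed, and there is no abandonment.

The state $x\in\mathbb Z_+^I$ lists the number of jobs in each class. A *stationary Markov policy* assigns to each $x$ an action $z(x)\in\mathbb Z_+^{\mathcal E}$ with $\sum_jz_{ij}\le x_i$ and $\sum_iz_{ij}\le N_j$. It is *work-conserving* if no server idles while a compatible job waits. With $r_i(x):=\sum_j\mu_{ij}z_{ij}(x)$, the state process $X$ has generator

$$
\mathcal Af(x)=\sum_i\lambda_i\big(f(x+e_i)-f(x)\big)+\sum_ir_i(x)\big(f(x-e_i)-f(x)\big).
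$$

All transition rates are at most $C$.

**Definition 1.** A stationary Markov policy is *blind* if the map $z$ is specified in terms of $\mathcal G$ and $(N_j)$ only.

### 2.1. The Capacity Margin

For $T\subset\mathcal E$, let $\vartheta(T)$ be the largest $t\in\mathbb R$ for which some $\kappa\in\mathbb R_+^T$ satisfies

$$
\sum_i\kappa_{ij}\le N_j\quad\forall j,\qquad \sum_j\mu_{ij}\kappa_{ij}\ge\lambda_i+t\quad\forall i. \tag{1}
$$

The *margin* of the network is $\vartheta:=\vartheta(\mathcal E)$. It is the unscaled form of the parameter of Hmedi et al. (2020), shared equally among the classes. By the minimax theorem,

$$
\vartheta(T)=\min_{\alpha}\Big(\sum_jN_j\max_{i:(i,j)\in T}\alpha_i\mu_{ij}-\langle\alpha,\lambda\rangle\Big), \tag{2}
$$

where $\alpha$ ranges over the probability vectors in $\mathbb R^I$. We also need the spare capacity of class 1,

$$
d(T):=\sum_{j:(1,j)\in T}\mu_{1j}N_j-\lambda_1\ \ge\ \vartheta(T).
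$$

By a *forest* we mean a maximal acyclic subset of $\mathcal E$. Lemma 1 below provides a forest $T^*$ with $\vartheta(T^*)=\vartheta$. We fix one and set $d:=d(T^*)$, so that $\vartheta\le d\le C$.

### 2.2. Statement of the Results

The following theorem combines Theorems 2 and 3.

**Theorem 1.** *Fix $\mathcal G$, $(N_j)$ and $\delta\in(0,1/5]$.*

(a) *There is a blind policy under which $X$ is irreducible and positive recurrent for all rates with $\vartheta>0$. Its invariant distribution $\pi$ satisfies, for each $k\ge1$,*

$$
\Big(\int|x|^k\,d\pi\Big)^{1/k}\le C_k\big(\vartheta^{-1/(1-3\delta)}+d^{-1/\delta}\big). \tag{3}
$$

(b) *If $I=2$ and every pool can serve class 2, as in the 'X' network, then the policy in (a) can be chosen work-conserving.*

(c) *If $\vartheta\le0$, no stationary Markov policy has an invariant distribution. If $\vartheta>0$, every invariant distribution of every such policy has mean at least $c/\vartheta$.*

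**Remark 1.** With $\delta=1/5$, the bound (3) is $O(\vartheta^{-5})$ for every network. Now suppose that the rates approach a point where $\vartheta=0$ and (1) has a unique optimal solution, whose support is a spanning tree. This is complete resource pooling (Harrison and López 1999). Optimal solutions then converge to that solution, so eventually $T^*$ is that tree. In the limit class 1 shares a pool with another class, so $d$ stays bounded away from zero. Thus (3) is $O(\vartheta^{-1/(1-3\delta)})$, and by (c) the exponent is arbitrarily close to optimal.

## 3. Reduction to Spanning Forests

The first lemma is a standard cycle-cancelling argument.

**Lemma 1.** *Some forest $T^*$ satisfies $\vartheta(T^*)=\vartheta$.*

*Proof.* Take an optimal $\kappa$ in (1) for $T=\mathcal E$ with minimal support. Suppose that the support contains a cycle $i_1,j_1,i_2,\dots,i_m,j_m,i_{m+1}=i_1$. Let pool $j_k$ move an amount $\epsilon_k$ from class $i_{k+1}$ to class $i_k$, where

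$$
\mu_{i_{k+1}j_{k+1}}\epsilon_{k+1}=\mu_{i_{k+1}j_k}\epsilon_k,\qquad 1\le k<m.
$$

This preserves the pool totals and the service rates of $i_2,\dots,i_m$. The service rate of $i_1$ changes linearly in $\epsilon_1$. Choose the sign of $\epsilon_1$ so that this rate does not decrease, and increase $|\epsilon_1|$ until an entry of $\kappa$ vanishes. This contradicts minimality. Hence the support is acyclic, and it extends to a forest. ∎

In each component of a forest $T$, set $y_i=1$ for one class. Then propagate along the edges by the rule

$$
y_i\mu_{ij}=\gamma_j,\qquad (i,j)\in T. \tag{4}
$$

This is consistent because $T$ has no cycles, and it gives $c\le y_i,\gamma_j\le C$. The ratios $y_{i'}/y_i$ are the gains of Hmedi et al. (2020). They enter only the analysis.

**Lemma 2.** *For every forest $T$ and every $v\in\mathbb R_+^I$,*

$$
\sum_j\gamma_jN_j\max_{i:(i,j)\in T}v_i\ \ge\ \sum_iy_iv_i\big(\lambda_i+\vartheta(T)\big).
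$$

*Proof.* For an optimal $\kappa$ in (1), the left side is at least $\sum_{(i,j)\in T}\gamma_j\kappa_{ij}v_i$. By (4) this equals $\sum_iy_iv_i\sum_j\mu_{ij}\kappa_{ij}$, and (1) gives the claim. ∎

If each pool serves a $T$-neighbor with the largest $v_i$, the left side equals $\sum_iy_iv_ir_i$. The pools can do this without knowing any rates.

## 4. Constructing the Policy

Let $T_0,\dots,T_{M-1}$ be the forests of $\mathcal G$. Define

$$
H(x):=\max_{i\ge2}x_i,\qquad K_p:=8+4(M-p)\quad(1\le p\le M),\qquad K:=K_1\ge8 .
$$

We picture $x_1$ on the horizontal axis and $H$ on the vertical axis. Let $g_0$ be the least integer with $2^{g_0}>N$. For each *scale* $g\ge g_0$, set

$$
L_g:=2^g,\qquad w_g:=\lceil L_g^{1-\delta}\rceil,\qquad a_{g_0}:=N,\qquad a_{g+1}:=a_g+3Mw_g .
$$

Note that $a_{g+1}\le Cw_g$. We omit the index $g$ when it is clear.

### 4.1. The Lane Rules

Two actions move the state sideways.

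- *Fill.* Class 1 is not served. The other classes are served by a fixed priority rule that is work-conserving for them.
- *Drain.* Every pool compatible with class 1 serves class 1, and the other pools idle.

A *lane rule* depends on a scale $g$ and a forest $T$. It acts on $(s,x_2,\dots,x_I)$, where $s\ge0$ is the offset of $x_1$ from a reference level that is at least $N$.

**Definition 2 (general lane rule).** Let $\beta:=(K+2)L/w$. Give class 1 the weight $q_1:=\beta s$, and each class $i\ge2$ the weight $q_i:=x_i$. Class 1 is *eligible* if $s\ge1$, and class $i\ge2$ is eligible if $x_i\ge N$.

- For $s<w$, each pool puts all its servers on an eligible $T$-neighbor of largest weight, with ties broken by index. It idles if there is none.
- For $w\le s<2w$, the $T$-neighbors of class 1 serve class 1, and the other pools idle.
- For $s\ge2w$, the drain action is used.

For Theorem 1(b) we use a threshold rule in the spirit of Bell and Williams (2001).

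**Definition 3 (two-class lane rule).** Class 1 is served by

- no pool if $s=0$;
- the pools whose only $T$-neighbor is class 1, if $0<s<w$;
- all its $T$-neighbors if $w\le s<2w$;
- all compatible pools if $s\ge2w$.

The remaining servers serve class 2 as far as jobs are available. In this version the drain action is modified in the same way.

Under both rules, class 1 is not served at $s=0$, and the rule coincides with the drain action for $s\ge2w$.

### 4.2. Placing the Lanes

The states with $a_g\le x_1<a_{g+1}$ form *group* $g$. For such a state write

$$
x_1=a_g+3(p-1)w_g+s,\qquad 1\le p\le M,\quad 0\le s<3w_g,
$$

and say that it lies in *band* $(g,p)$. With $\xi:=(x_1-a_g)/(3Mw_g)\in[0,1)$, define

$$
B:=(3-\xi)L_g,\qquad F:=(K+1-\xi)L_g,\qquad
U:=\begin{cases}F,&p=1,\\ \big(K_p+\frac{s}{3w_g}\big)L_g,&p\ge2.\end{cases}
$$

*Lane* $(g,p)$ consists of the states of band $(g,p)$ with $B<H<U$.

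**Definition 4 (the policy).** In lane $(g,p)$, use the lane rule of scale $g$ for the forest $T_{(g+p)\bmod M}$. Elsewhere in group $g$, fill if $H\ge F$ and drain otherwise. If $x_1<N$, fill if $H\ge L_{g_0}$, and otherwise use a fixed work-conserving priority rule.

The policy is blind. A pool commits all its servers only to a class with at least $N$ jobs, so the actions are feasible. Some job is in service at every $x\neq0$, so the empty state can be reached from every state and $X$ is irreducible. With the two-class rule the policy is work-conserving, because $x_2>N$ in the lanes and in the fill region.

The *core* of a lane is its part with $s<2w$. A state of the core of lane $(g,p)$ is *fresh* if $H\le(K_p-\frac12)L_g$. A lane is *good* if its forest is $T^*$. Every group contains a good lane. We call $g$ a *gate* if lane $(g,1)$ is good, so every $M$th scale is a gate.

The boundaries $B$, $U$ and $F$ are steep, so a state that leaves a lane and moves sideways need not fall back into it. We will show that the following moves have sufficient probability.

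| Exit from lane $(k,p)$ | Action | Next lane |
|---|---|---|
| bottom, $H\le B$ | drain | $(k-1,M)$ |
| top, $H\ge U$, with $p\ge2$ | drain | $(k,p-1)$ |
| top, $H\ge U$, with $p=1$ | fill | $(k+1,1)$ |

**Example 1 (the 'X' network).** Here $I=J=2$ and all four edges are present. The $M=4$ forests are the 'N' networks obtained by deleting one edge. The tops of the lanes of a group lie near $20L$, $16L$, $12L$ and $8L$, from left to right. A state arriving from the right tries the four 'N' networks in turn. The first one that brings $x_2$ down to the bottom sends the state to the next lower group.

## 5. Instability and a Lower Bound

The converse is the usual workload argument, which we include for completeness.

**Theorem 2.** *If a stationary Markov policy has an invariant distribution $\pi$, then $\vartheta>0$ and $\int|x|\,d\pi\ge c/\vartheta$.*

*Proof.* Let $\alpha$ attain the minimum in (2) for $T=\mathcal E$, and let $W(x):=\langle\alpha,x\rangle$. Then $\mathcal AW\ge-\vartheta$ everywhere. If $f\ge0$ has $\pi$-integrable increments, then $\int\mathcal Af\,d\pi=0$, by dominated convergence applied to $f\wedge n$. In particular, $\int\mathcal AW\,d\pi=0$.

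The function $W$ attains its minimum over the support of $\pi$. At a minimizer no class with $\alpha_i>0$ is served, so $\mathcal AW=\langle\alpha,\lambda\rangle>0$ there. This is impossible if $\vartheta\le0$.

Finally, if $\int|x|\,d\pi<\infty$, then

$$
0=\int\mathcal A(W^2)\,d\pi\ge-2\vartheta\int W\,d\pi+\sum_i\lambda_i\alpha_i^2 ,
$$

which gives the bound. ∎

## 6. Stability

Assume that $\vartheta>0$. Call a scale $g\ge g_0$ *large* if

$$
\vartheta L_g^{1-3\delta}\ge A\qquad\text{and}\qquad dL_g^{\delta}\ge A. \tag{5}
$$

The constant $A$ will be increased finitely many times. The constants $c$ and $C$ do not depend on $A$ until the last line of the proof of Theorem 3. At a large scale,

$$
\vartheta w\ge AL^{2\delta},\qquad dL\ge Aw/2,\qquad L^\delta\ge cA,\qquad \vartheta\ge1/L .
$$

In particular, we may take $L$ as large as we wish.

### 6.1. Drift Estimates

Since the jump rate is bounded, there is a constant $\epsilon>0$ such that

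$$
\mathbb P\big(\text{at least }L/8\text{ jumps occur in a given period of length }\epsilon L\big)\le e^{-cL}. \tag{6}
$$

We also use the following standard estimates (compare Hajek 1982).

**Lemma 3.** *Let $\tau$ be the exit time from a set $D$. Let $W$ change by at most $C$ in any transition from a state in $D$. Let $0<t\le C$, and let $\theta:=ct$ with $c$ small enough.*

(a) *If $\mathcal AW\le-t$ on $D$, then $\mathcal Ae^{\theta W}\le-\frac12\theta te^{\theta W}$ on $D$. Hence $W$ rises by $r$ by time $\tau$ with probability at most $e^{-\theta r}$. If also $W\ge W(X(0))-r$ on $D$, then $\mathbb P(\tau>v)\le e^{\theta(r-tv/2)}$.*

(b) *Suppose that $\mathcal AW\le-t$ on $D\cap\{W>m\}$ and that $W(X(0))\le m$. For any stopping time $\tau'\le\tau$, the probability that $W$ reaches $m+r$ by time $\tau'$ is at most $C(1+\mathbb E\tau')e^{-\theta r}$.*

(c) *Suppose that $\mathcal AW\ge-t$ on $D$, that the arrivals of some class increase $W$ by at least $c$, and that $W$ has oscillation at most $b$ on $D$. If $t+1/b$ is small enough, then $\mathbb E\tau\le Cb^2e^{Ctb}$.*

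*Proof.* Part (a) follows from $e^u\le1+u+u^2$ for $|u|\le1$, and optional stopping. In (b), the same inequality gives $\mathcal Ae^{\theta W}\le Ce^{\theta m}$ on $D$, and we apply Dynkin's formula.

For (c), use $e^u\ge1+u+u^2/4$ for $|u|\le1$. Taking $\theta':=C(t+1/b)$ with $C$ large, we obtain $\mathcal Ae^{\theta'W}\ge c\theta'^2e^{\theta'W}$ on $D$. Dynkin's formula gives $\mathbb E\tau\le C\theta'^{-2}e^{\theta'b}$. ∎

### 6.2. The Dynamics in a Lane

The *lane chain* is the chain on $(s,x_2,\dots,x_I)$ obtained by using one lane rule at all states. A process started in a lane agrees with the lane chain until it leaves that lane.

**Lemma 4.** *Consider the general lane rule at a large scale. Suppose that $0<t\le\vartheta(T)$ and $tw\ge L^{\delta/2}$. Let $\theta:=c_0t/\beta$, with $c_0$ a small constant, and let*

$$
\Phi:=\frac{y_1}{\beta}e^{\theta q_1}+\sum_{i\ge2}y_ie^{\theta q_i}.
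$$

*Then $\mathcal A\Phi\le-\frac14\theta t\,\Phi$ whenever $2L<H<(K+1)L$.*

*Proof.* Let $\Psi:=\sum_iy_ie^{\theta q_i}$. Since $\beta\ge1$, we have $\Psi\ge\Phi$. For $c_0$ small, a second-order expansion gives

$$
\mathcal A\Phi\le\theta\sum_iy_ie^{\theta q_i}\big(\lambda_i-r_i+t/2\big). \tag{7}
$$

Note that $\theta L\ge cL^{\delta/2}$ and $t\ge1/L$. Hence $te^{\theta L}$ exceeds any given constant when $A$ is large.

Suppose that $s<w$. Ineligible classes have weight less than $N$. Therefore (4) and Lemma 2 give

$$
\sum_iy_ie^{\theta q_i}r_i\ \ge\ \sum_j\gamma_jN_j\max_{i:(i,j)\in T}e^{\theta q_i}-C\ \ge\ \sum_iy_ie^{\theta q_i}(\lambda_i+t)-C .
$$

So $\mathcal A\Phi\le\theta(C-t\Psi/2)$. Since $\Psi\ge ce^{2\theta L}$, this is at most $-\theta t\Psi/4$.

Suppose that $s\ge w$. Then $r_1\ge\lambda_1+t$ and $q_1\ge H+L$. By (7),

$$
\mathcal A\Phi\le\theta y_1e^{\theta q_1}\big(-t/2+Ce^{-\theta L}\big).
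$$

Since $\Psi\le y_1e^{\theta q_1}(1+Ce^{-\theta L})$, this is again at most $-\theta t\Psi/4$. ∎

The next proposition contains all that we need about the lanes. Part (a) says that every trial ends, and part (b) that a trial of $T^*$ is very unlikely to fail.

**Proposition 1.** *For either lane rule at a large scale $g$, the lane chain has the following properties.*

(a) *Let $T$ be any forest, and let the initial state satisfy $s<2w$ and $2L<H<(K+1)L$. With probability at least $1/2$, $H$ leaves this interval by time $\mathfrak t_g:=\exp(C_1L^{2\delta})$.*

(b) *Let $T=T^*$, and let the initial state satisfy $s<3Mw$ and $2L<H\le h\le KL$. The probability that $H$ reaches $h+L/4$ before falling to $2L$ is at most $Ce^{-c\vartheta w}$.*

*Proof for the general rule.* (a) Put $\eta:=L^{3\delta/2-1}$ and $\eta_1:=L^{3\delta-1}$. We distinguish three cases.

*Case A: $\vartheta(T)\ge\eta$.* Apply Lemma 4 with $t=\eta$. Initially $\Phi\le C\exp(CL^{\delta/2})$. Also $\Phi\ge c$ everywhere, and $\theta t\ge cL^{-3}$. Thus $H$ stays in the interval up to time $L^4$ with probability at most $C\exp(CL^{\delta/2}-cL)\le1/2$.

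*Case B: $d(T)<\eta_1$.* We have $\mathcal As\ge-\eta_1$ for $s<2w$. By Lemma 3(c), the mean time for $s$ to reach $2w$ is at most $\exp(CL^{2\delta})$. So $s$ gets there within ten times this bound with probability at least $0.9$.

For $s\ge w$, the function $f:=((2w-1-s)^+)^2$ satisfies $\mathcal Af\le2w\eta_1+C$. Let $v:=2(K+2)L/\lambda_2$. Starting from $2w$, the probability that $s$ falls below $w$ within time $v$ is therefore at most

$$
(2w\eta_1+C)v/w^2\le CL^{4\delta-1}\le0.1 .
$$

Class 2 is not served while $s\ge w$. With probability at least $0.9$, it has more than $(K+1)L$ arrivals in time $v$. Hence $H$ leaves the interval in the required time with probability at least $0.7$.

*Case C: $\vartheta(T)<\eta$ and $d(T)\ge\eta_1$.* We have $\mathcal As\le-\eta_1$ for $s\ge w$. So $s$ enters $[0,w]$ in mean time at most $2w/\eta_1\le CL^2$.

If $H$ has not yet left the interval, let $\tau$ be the further time needed to leave $D:=\{s<2w,\ 2L<H<(K+1)L\}$. Let $\alpha$ attain the minimum in (2) for $T$, and let $W:=\alpha_1s+\sum_{i\ge2}\alpha_ix_i$. Only edges of $T$ are used in $D$, so $\mathcal AW\ge-\eta$ there. Some $\alpha_i$ is at least $1/I$, so Lemma 3(c) gives

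$$
\mathbb E\tau\le CL^2\exp(CL^{3\delta/2}).
$$

By Lemma 3(b), the probability that the exit is through $s=2w$ is at most $C(1+\mathbb E\tau)\exp(-cL^{2\delta})\le0.1$. Markov's inequality, applied to the two times, completes this case.

(b) On the set $\{q_1>h+L/8,\ H<h+L/8\}$, class 1 has the largest weight and is served by all its $T^*$-neighbors. Thus $\mathcal As\le-d$ there. We use Lemma 3(a), the bound $dL\ge Aw/2$, and (6). Outside an event of probability $Ce^{-cdw}$, they show that by time $\epsilon L$ the chain reaches a state where all weights are at most $h+L/8$, with $H<h+L/8$ until then.

Now apply Lemma 4 with $t=\vartheta$. At that state $\Phi\le Ce^{\theta(h+L/8)}$, while $\Phi\ge ce^{\theta(h+L/4)}$ if $H\ge h+L/4$. By optional stopping, $H$ reaches $h+L/4$ before $2L$ with probability at most $Ce^{-\theta L/8}\le Ce^{-c\vartheta w}$. ∎

*Proof for the two-class rule.* While $x_2>2L$, the service rates of classes 1 and 2 are functions $m(s)$ and $r(s)$ of $s$ alone. The function $m$ is nondecreasing, with $m(0)=0$ and $m(2w)>\lambda_1$.

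(a) We first find a number $\bar r$ and a function $\psi$ with $|\psi|\le Cw$ such that

$$
\lambda_1\psi(s)-m(s)\psi(s-1)=r(s)-\bar r,\qquad 0\le s<3w. \tag{8}
$$

Let $k<2w$ be the largest $s$ with $m(s)\le\lambda_1$. Given $\bar r\in[0,\max r]$, solve (8) forward for $s\le k$. Solve it backward for $s>k$, starting from $\psi(3w-1)=0$. Each step increases $|\psi|$ by at most $C$.

The two recursions each give a value of $\psi(k)$. The forward value minus the backward value is continuous in $\bar r$. It is nonnegative at $\bar r=0$ and nonpositive at $\bar r=\max r$, so it vanishes for some $\bar r$.

The function $W:=x_2+\sum_{n<s}\psi(n)$ then has constant drift $\lambda_2-\bar r$ on $D:=\{s<3w,\ 2L<x_2<(K+1)L\}$. Choose a sign and a constant so that $Y:=\pm W+\text{const}$ has nonnegative drift, and lies in $[0,CL^2]$ on $D$ and its neighbors. Then $\mathcal A(Y^2)\ge\lambda_2$ on $D$, so the mean exit time is at most $CL^4$. By Lemma 3(b), the exit is through $s=3w$ with probability at most $CL^4e^{-cdw}$. This proves (a).

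(b) For $s\ge w$ we have $\mathcal As\le-d$. As before, outside an event of probability $Ce^{-cdw}$, the chain reaches $\{s\le w\}$ with $x_2<h+L/8$ until then. Now let

$$
W:=y_2x_2+y_1\frac{s^2}{2w},\qquad D:=\{s<2w,\ 2L<x_2<h+L/4\}.
$$

Put $v:=(s/w,1)$. In $D$, each pool serves a $T^*$-neighbor with the largest $v_i$, unless that largest value is zero. Lemma 2 gives $\mathcal AW\le-y_2\vartheta+C/w\le-c\vartheta$ on $D$. So the mean exit time is at most $CL/\vartheta\le CL^2$.

By Lemma 3(b), the exit is through $s=2w$ with probability at most $CL^2e^{-cdw}$. An exit with $x_2\ge h+L/4$ requires $W$ to rise by at least $y_2L/8-y_1w/2\ge cL$. By Lemma 3(a), this has probability at most $e^{-c\vartheta L}$. Since $\vartheta w\ge AL^{2\delta}$, the factor $L^2$ can be absorbed in the exponent. ∎

### 6.3. Moving Between the Lanes

**Lemma 5.** *There is a constant $C_0$ such that the following holds with $\rho:=C_0/d$. Let $D$ be a set on which the drain action is used throughout, or the fill action is used throughout. Start at $x\in D$, and let $\tau$ be the exit time. Let $\Delta(t):=x_1-X_1(t)$ in the first case, and $\Delta(t):=X_1(t)-x_1$ in the second. With probability at least $cd$,*

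$$
|H(X(t))-H(x)|\le\rho\Delta(t)\quad\text{and}\quad t\le1+\rho\Delta(t)\qquad\text{for all }t\le\tau. \tag{9}
$$

*Proof.* Let $E(t)$ count the jumps of the coordinates $2,\dots,I$, and let $Y(t):=\Delta(t)-(E(t)+t)/\rho$. With probability at least $c$, the first jump occurs before time 1 and increases $\Delta$. In that case (9) holds up to this jump, and $Y\ge1/2$ just after it, provided $\rho\ge2$.

The drift of $\Delta$ on $D$ is at least $cd$. Take $\theta:=c'd$ as in Lemma 3(a). The jumps of $\Delta$ contribute at most $-c\theta d$ to the relative drift of $e^{-\theta Y}$. The remaining terms contribute at most $C\theta/\rho$. So for $C_0$ large, $e^{-\theta Y}$ is a supermartingale up to time $\tau$. Therefore $Y$ stays nonnegative with conditional probability at least $1-e^{-\theta/2}\ge cd$, and this implies (9). ∎

We call the event (9) a *sideways move*. Define the finite sets

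$$
R_g:=\{x_1\le a_{g+1}-w_g,\ H\le(K-3)L_g\},\qquad
R_g^+:=\{x_1<a_{g+1},\ H<(K-1)L_g\}.
$$

The sets $R_g$ increase with $g$, and $R_g\subset R_g^+$. Any jump out of $R_g^+$ lands in $R_{g+1}$. Since $K\ge8$, we also have

$$
x_1<a_g\ \text{ and }\ x\text{ is not a fill state}\quad\Longrightarrow\quad x\in R_g. \tag{10}
$$

The next lemma shows that the process can always find its way down.

**Lemma 6.** *Let $g$ be a gate such that $g-M-1$ is large. From any state in $R_g^+$, the process enters $R_{g-M}$ by time $C\mathfrak t_g$ with probability at least $L_g^{-C}$.*

*Proof.* Put $\ell:=L_{g-M-1}/4$. By (5), for $A$ large,

$$
\rho\,a_{g+1}\le\ell,\qquad \rho\le\frac{L_k}{3Mw_k}\quad\text{for all }k\ge g-M-1. \tag{11}
$$

We exhibit a route to $R_{g-M}$, and stop as soon as this set is entered. By the first inequality in (11), successive sideways moves in one direction change $H$ by at most $\ell$ in total, and each lasts at most $1+\ell$. By the second, the boundaries $B$, $U$ and $F$ are at least as steep as the cone in (9). Consequently:

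- a drain move preserves $H\le B$ and $H<F$ within a group;
- a drain move preserves $H\ge U$ within a band with $p\ge2$;
- a fill move preserves $H\ge F$ within a group.

*Step 1: reaching a core.* Suppose that we start at a drain state of group $k$. By (10) we may assume that $k\ge g-M$. One move leads either to a core or to $x_1=a_k-1$. In the second case the preceding state was a drain state with $x_1=a_k$, so $H\le3L_k<KL_{k-1}$. The new state is therefore a drain state of group $k-1$, and we repeat.

Suppose that we start at a fill state outside $R_{g-M}$. If $x_1<a_{g-M}$, then $H>(K-3)L_{g-M}\ge(K+1)L_{g-M-1}+\ell$, so one move leads to $x_1=a_{g-M}$. From a fill state of group $k\ge g-M$, one move leads to $x_1=a_{k+1}$. On each such arrival $H>B$, so the new state is in a core or is again a fill state. Since $H<(K-1)L_g+\ell$ throughout, we meet no fill state of group $g$.

Thus, after at most $M+1$ moves, we are in $R_{g-M}$ or in the core of a lane $(k,p)$ with $g-M\le k\le g$. If this lane is $(g,1)$, the state is fresh.

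*Step 2: leaving a lane.* Start in the core of such a lane. By Lemma 3(b), the lane chain reaches $s=3w_k$ by time $\mathfrak t_k$ with probability at most $C\mathfrak t_ke^{-cdw_k}$. This is less than $1/8$ for $A$ large. By Proposition 1(a), with probability at least $1/4$ the process leaves the lane by time $\mathfrak t_k$ through its top or bottom, while still in its band. If the lane is good and the state is fresh, then Proposition 1(b) with $h=(K_p-\frac12)L_k$ shows that the same holds for the bottom alone.

We follow the exit with one sideways move. There are three cases.

- *Bottom.* At the exit, $2L_k\le H\le3L_k$. The move stays below $B$ to the left end of the group. It enters group $k-1$ with $3L_{k-1}<H<7L_{k-1}$, and continues through the part $s\ge2w_{k-1}$ of lane $(k-1,M)$ to a fresh state of that lane.
- *Top, $p\ge2$.* At the exit, $K_pL_k\le H\le(K_p+1)L_k$. The move stays above $U$ to the left end of the band. Since $K_{p-1}=K_p+4$, it continues to a fresh state of lane $(k,p-1)$.
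- *Top, $p=1$.* At the exit, $KL_k\le H\le(K+1)L_k$. The move stays above $F$ to the right end of the group. It arrives at $x_1=a_{k+1}$ with $3L_{k+1}<H\le(K-\frac12)L_{k+1}$, which is a fresh state of lane $(k+1,1)$.

*Step 3: counting.* Iterate Step 2, requiring a bottom exit whenever the lane is good and the state is fresh. Until the first bottom exit, the route moves left through one group and then up through the lanes $(k,1)$. It cannot pass the good lane $(g,1)$, so a bottom exit occurs within $2M$ iterations.

After a bottom exit, the route enters the next lower group at lane $M$ and visits its lanes from right to left, always at fresh states. One of these lanes is good, so another bottom exit occurs within $M$ iterations. Hence the route reaches a core in group $g-M-1$ within $M^2+3M$ iterations. By (10), that core lies in $R_{g-M}$.

The route has at most $C$ steps. Each has conditional probability at least $cd\ge c/L_g$ and lasts at most $C\mathfrak t_g$. The strong Markov property completes the proof. ∎

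Going up past a gate is far less likely.

**Lemma 7.** *Let $g$ be a large gate and let $X(0)\in R_g$. For every stopping time $\tau$ not exceeding the exit time from $R_g^+$,*

$$
\mathbb P\big(X(\tau)\notin R_g^+\big)\le C(1+\mathbb E\tau)e^{-c\vartheta w_g}.
$$

*Proof.* The drain action is used on $R_g^+\cap\{x_1\ge a_{g+1}-w_g\}$. So Lemma 3(b) gives the stated bound for an exit through $x_1=a_{g+1}$.

Consider next an excursion of $H$ above $(K-3)L_g$, stopped on leaving $R_g^+$. During this excursion the policy

- fills for $x_1<a_g$;
- uses the lane rule of $T^*$ in band $(g,1)$;
- drains in the bands $(g,p)$ with $p\ge2$, because $U<(K_2+1)L_g=(K-3)L_g$ there.

Once $x_1\ge a_g$, the process therefore agrees with the lane chain of $T^*$, with $s=x_1-a_g$, for the rest of the excursion.

To reach $a_g$ takes at most $Cw_g$ arrivals of class 1. By a Poisson tail bound and (6), outside an event of probability $Ce^{-cL_g}$, this happens or the excursion ends while $H$ is still below $(K-2)L_g$. Now apply Proposition 1(b) with $h=(K-2)L_g$. It shows that the excursion reaches $(K-1)L_g$ with conditional probability at most $Ce^{-c\vartheta w_g}$.

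Each excursion begins with an arrival, so the mean number begun by time $\tau$ is at most $C\,\mathbb E\tau$. Summing over the excursions proves the lemma. ∎

### 6.4. Stabilizing the Network

**Theorem 3.** *If $\vartheta>0$, then the policy of Definition 4, with either lane rule, is positive recurrent and satisfies* (3).

*Proof.* Let $G$ be the least gate such that $G-M-1$ is large. For a gate $g>G$, a *stage of level $g$* starts in $R_g$. It ends when the process enters $R_{g-M}$ or leaves $R_g^+$. The next stage has level $g-M$ in the first case and $g+M$ in the second. A stage of level $G$ starts in $R_G$ and ends only on leaving $R_G^+$, and the next stage then has level $G+M$. In all cases the new stage starts in the required set.

By repeated use of Lemma 6, a stage of level $g>G$ has conditional mean duration at most $\exp(C_2L_g^{2\delta})$. Recall that $\vartheta w_g\ge AL_g^{2\delta}$. By Lemma 7, for $A$ large, the conditional probability that this stage ends by moving up is at most

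$$
u_g:=e^{-c_1\vartheta w_g}\le1/4 .
$$

Lemma 7 also shows, after decreasing $c_1$ if necessary, that a stage of level $G$ lasts at least $t_G:=e^{c_1\vartheta w_G}$ with conditional probability at least $1/2$.

Consider a *detour*, that is, the stages between two successive stages of level $G$. Let $n_g$ be the mean number of stages of level $g$ among the first $m$ stages of a detour. There is at most one downward step from level $G+M$. For higher levels, there are no more downward steps from $g$ than upward steps from $g-M$. Hence

$$
\tfrac34n_{G+M}\le1,\qquad \tfrac34n_g\le u_{g-M}\,n_{g-M}\quad(g\ge G+2M).
$$

It follows that $n_g\le2u_{g-M}$ for $g\ge G+2M$, uniformly in $m$, and we may let $m\to\infty$.

On $R_g^+$ we have $|x|\le CL_g$. So for $k\ge0$, the mean integral of $|X|^k$ over a detour is at most

$$
C_kL_G^k\,e^{CL_G^{2\delta}}+C_k\sum_{g\ge G+2M}L_g^k\exp\big(C_2L_g^{2\delta}-c_1\vartheta w_{g-M}\big)\ \le\ C_kL_G^k\,t_G . \tag{12}
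$$

Here $A$ is chosen so large that $e^{CL_G^{2\delta}}\le t_G$ and each exponent in the sum is at most $-L_g^{2\delta}$.

With $k=0$, (12) shows that the mean time to return to the finite set $R_G^+$ is finite. As $X$ is irreducible, it is positive recurrent.

At most $t/t_G+1$ stages of duration at least $t_G$ can begin by time $t$. Hence the mean number of stages of level $G$ begun by time $t$ is at most $2(t/t_G+1)$. During these stages $|X|\le CL_G$. Together with (12), this gives, for $X(0)\in R_G$,

$$
\limsup_{t\to\infty}\frac1t\,\mathbb E\int_0^t|X(v)|^k\,dv\le C_kL_G^k .
$$

By the ergodic theorem and Fatou's lemma, $\int|x|^k\,d\pi\le C_kL_G^k$. Finally, with $A$ now fixed, (5) and the minimality of $G$ give $L_G\le C(\vartheta^{-1/(1-3\delta)}+d^{-1/\delta})$. ∎

## 7. Concluding Remarks

A scheduler needs neither the rates nor any memory to attain the stability region of a Markovian parallel server network. The known failures on the 'X' network come from the shape of the policies considered, and not from a lack of information.

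Theorem 1 is an existence result, and its constants grow quickly with the number of forests. Three questions remain open. First, outside the setting of Theorem 1(b) our policy idles servers deliberately, and we do not know whether a work-conserving blind policy exists on every graph. Second, we do not know whether a blind policy can attain the exact order $1/\vartheta$. Third, our constants depend on the pool sizes, so the theorem does not give diffusion-scale tightness in the Halfin–Whitt regime.

## References

Baharian G, Tezcan T (2011) Stability analysis of parallel server systems under longest queue first. *Math. Methods Oper. Res.* 74:257–279.

Bell SL, Williams RJ (2001) Dynamic scheduling of a system with two parallel servers in heavy traffic with resource pooling: Asymptotic optimality of a threshold policy. *Ann. Appl. Probab.* 11:608–649.

Fu M, Barmish BR (1986) Adaptive stabilization of linear systems via switching control. *IEEE Trans. Automat. Control* 31:1097–1103.

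Hajek B (1982) Hitting-time and occupation-time bounds implied by drift analysis with applications. *Adv. Appl. Probab.* 14:502–525.

Harrison JM, López MJ (1999) Heavy traffic resource pooling in parallel-server systems. *Queueing Systems* 33:339–368.

Hmedi H, Arapostathis A, Pang G (2020) On system-wide safety staffing of large-scale parallel server networks. arXiv:2009.01942.

Krishnasamy S, Arapostathis A, Johari R, Shakkottai S (2018) On learning the $c\mu$ rule in single and parallel server networks. arXiv:1802.06723.

Mandelbaum A, Stolyar AL (2004) Scheduling flexible servers with convex delay costs: Heavy-traffic optimality of the generalized $c\mu$-rule. *Oper. Res.* 52:836–855.

Mårtensson B (1985) The order of any stabilizing regulator is sufficient a priori information for adaptive stabilization. *Systems Control Lett.* 6:87–91.

Pedarsani R, Walrand J, Zhong Y (2017) Robust scheduling for flexible processing networks. *Adv. Appl. Probab.* 49:603–628.

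Stolyar AL, Tezcan T (2010) Control of systems with flexible multi-server pools: A shadow routing approach. *Queueing Systems* 66:1–51.

Stolyar AL, Yudovina E (2012) Tightness of invariant distributions of a large-scale flexible service system under a priority discipline. *Stochastic Systems* 2:381–408.

Tassiulas L, Ephremides A (1992) Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. *IEEE Trans. Automat. Control* 37:1936–1948.

Unlu G, Zhong Y (2023) Instability and stability of parameter agnostic policies in parallel server systems. *ACM SIGMETRICS Performance Evaluation Review*.

Yang Z, Srikant R, Ying L (2023) Learning while scheduling in multi-server systems with unknown statistics: MaxWeight with discounted UCB. *Proc. AISTATS*.
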